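\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BN}{\mathcal{B}^N}
\newcommand{\MT}{\mathscr{M}^T(\mathcal{B}^N)}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\rdim}{\mathrm{rdim}}
\newcommand{\urdim}{\overline{\mathrm{rdim}}}
\newcommand{\dfs}{d_{\mathrm{FS}}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Measures of maximal rate distortion dimension]
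{Non-existence of measures of maximal rate distortion dimension for Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brody curves in $\C P^N$ form a dynamical system whose mean dimension is the supremum of the
rate distortion dimensions of its invariant probability measures.
Every nonnegative value below this supremum is known to be realized.
We prove that the supremum itself is not realized when $N$ is sufficiently large.
The reason is geometric. For large $N$, a random Brody curve of maximal energy must satisfy $|df|=1$ somewhere
in every square of a fixed size.
For every $N$, the presence of such points makes the Ruelle inequality for Brody curves strict by a definite amount.
\end{abstract}

\maketitle

\section{Main results} \label{section: main}

In this paper we ask whether the variational principle for the mean dimension of Brody curves has a maximizer.
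Mean dimension was introduced by Gromov \cite{Gromov} for counting the parameters of infinite dimensional dynamical systems,
and spaces of entire holomorphic curves were among his principal examples.
Lindenstrauss--Tsukamoto \cite{LT} related it to the \textit{rate distortion dimension} \cite{KD} of invariant measures,
much as topological entropy is related to Kolmogorov--Sinai entropy.
One then looks for the counterpart of a measure of maximal entropy.
The question of its existence was raised by Velozo--Velozo \cite[\S 6]{VV},
and the answer depends on the system (see \cite{Yang}).
We answer it for Brody curves in projective spaces of large dimension.

For a holomorphic map $f=[f_0:\dots:f_N]\colon \C\to \C P^N$ we set
\[ |df|^2 = \frac{1}{4\pi}\Delta \log\left(|f_0|^2+\dots+|f_N|^2\right). \]
Then $|df|$ is the local Lipschitz constant of $f$ for the Fubini--Study distance $\dfs$, normalized so that a line has area one.
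The map $f$ is a \textbf{Brody curve} if $|df|\leq 1$ everywhere.
Brody curves form a compact space $\BN$ under locally uniform convergence, and $\C$ acts on it by $T^af(z)=f(z+a)$.
We use the compatible metric
\[ \mathbf{d}(f,g)=\max_{z\in[0,1]^2}\dfs(f(z),g(z)), \]
and write $\MT$ for the set of invariant Borel probability measures. Set
\[ \rho_N=\sup_{f\in \BN}\ \lim_{r\to\infty}\ \sup_{a\in \C}\frac{1}{\pi r^2}\int_{|z-a|<r}|df|^2\,dxdy,
\qquad \psi(f)=2(N+1)|df|^2(0). \]
We have $0<\rho_1\leq\rho_2\leq\dots<1$ and $\rho_N\to 1$ \cite{T_packing}.
By Matsuo--Tsukamoto \cite{MT} and Tsukamoto \cite{T_mdim}, \cite[\S 2]{T_random}, the mean dimension is
\begin{equation} \label{eq: mdim}
 \mdim(\BN,T)=2(N+1)\rho_N=\max_{\mu\in\MT}\int\psi\,d\mu .
\end{equation}
We call a measure attaining this maximum \textbf{energy-maximizing}. Such measures exist because $\psi$ is continuous.

Next we recall rate distortion dimension (see \cite[\S 2]{T_Rd}).
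For $\mu\in\MT$, let $R_L(\mu,\varepsilon)$ be the infimum of the mutual information $I(X;Y)$ over random variables
$X\in\BN$ and $Y\in L^1([0,L)^2,\BN)$ such that $X$ has law $\mu$ and
\[ \E\int_{[0,L)^2}\mathbf{d}(T^zX,Y_z)\,dxdy<\varepsilon L^2. \]
The \textbf{rate distortion function} and the \textbf{upper rate distortion dimension} are
\[ R(\mu,\varepsilon)=\lim_{L\to\infty}\frac{R_L(\mu,\varepsilon)}{L^2},\qquad
   \urdim(\mu)=\limsup_{\varepsilon\to0}\frac{R(\mu,\varepsilon)}{\log(1/\varepsilon)}. \]
We write $\rdim(\mu)$ if the last limit exists. The closest earlier result to ours is the following.

\begin{theorem}[Tsukamoto {\cite[Theorems 2.4 and 2.5]{T_random}}] \label{theorem: Tsukamoto}
Let $N\geq 1$.
\begin{enumerate}
\item Every $\mu\in\MT$ satisfies $\urdim(\mu)\leq\int\psi\,d\mu$.
\item If $0\leq c<\mdim(\BN,T)$, then some $\mu\in\MT$ satisfies $\rdim(\mu)=\int\psi\,d\mu=c$.
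\end{enumerate}
\end{theorem}

Part (1) is called the \textit{Ruelle inequality for Brody curves}.
Liu--Wang--Wu \cite{LWW} recently sharpened its coefficient $2(N+1)$ in terms of the algebraic geometry of the Zariski closure
of the curves. Like (1), their bound is unchanged by rescaling the plane,
so it does not distinguish maximal energy from smaller energy.

Theorem \ref{theorem: Tsukamoto} shows that $\mdim(\BN,T)=\sup_\mu\urdim(\mu)$, and it leaves exactly one value of $c$ undecided.
Our main theorem says that this value behaves differently from all the others.

\begin{theorem} \label{theorem: main}
There is $N_0$ such that for every $N\geq N_0$ and every $\mu\in\MT$
\[ \urdim(\mu)<\mdim(\BN,T). \]
Moreover, for each $N\geq N_0$ there is $c_N>0$ such that all energy-maximizing measures satisfy
$\urdim(\mu)\leq\mdim(\BN,T)-c_N$.
\end{theorem}

Thus the function $c\mapsto\sup\{\urdim(\mu)\mid\int\psi\,d\mu=c\}$ is the identity below $\mdim(\BN,T)$ and jumps down at the endpoint.
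We can also decide which multiples of $\psi$ have equilibrium states.

\begin{corollary} \label{corollary: equilibrium}
Let $N\geq N_0$ and $t\in\mathbb{R}$.
The supremum of $\urdim(\mu)+t\int\psi\,d\mu$ over $\MT$ is attained if and only if $t\leq-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{theorem: Tsukamoto} the supremum is $\max(0,1+t)\,\mdim(\BN,T)$.
For $t\leq-1$ the delta measure at a constant curve attains it.
For $t>-1$ a maximizer would satisfy $\urdim(\mu)=\int\psi\,d\mu=\mdim(\BN,T)$.
\end{proof}

Theorem \ref{theorem: main} is a combination of two results.
We call $z$ a \textbf{contact point} of $f\in\BN$ if $|df|(z)=1$.
Let $\mathcal{J}_r\subset\BN$ be the set of curves having a contact point in every translate of $[0,r]^2$.
This set is closed and invariant.

\begin{theorem} \label{theorem: contact}
For every $\delta>0$ there are $r>0$ and $N_0$ with the following property.
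If $N\geq N_0$ and $\mu\in\MT$ is energy-maximizing, then every $f\in\supp\mu$ belongs to $\mathcal{J}_r$
and satisfies $|df|^2\geq1-\delta$ on the whole plane.
\end{theorem}

\begin{theorem} \label{theorem: strict}
Let $N\geq1$ be arbitrary.
\begin{enumerate}
\item If $\mu\in\MT$ satisfies $\urdim(\mu)=\int\psi\,d\mu$, then $\mu$-almost every curve has no contact point.
\item For every $r>0$ there is $c(N,r)>0$ such that all $\mu\in\MT$ satisfy
\[ \urdim(\mu)\leq\int\psi\,d\mu-c(N,r)\,\mu(\mathcal{J}_r). \]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem: main}, assuming Theorems \ref{theorem: contact} and \ref{theorem: strict}]
Take $r$ and $N_0$ for $\delta=1/2$.
If $\mu$ is energy-maximizing, then $\mu(\mathcal{J}_r)=1$ and we can take $c_N=c(N,r)$.
Otherwise $\urdim(\mu)\leq\int\psi\,d\mu<\mdim(\BN,T)$.
\end{proof}

Most of the work is in Theorem \ref{theorem: contact}.
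Rescaling shows at once that $\sup|df|=1$ almost surely for an energy-maximizing measure.
But the supremum might only be approached, for instance along a sparse network of thick walls, and this would cost no dimension.
We exclude such configurations by transporting unused room over long distances.
If a positive proportion of a square of side $L$ consists of large discs without contact points, we can lower $|df|^2$ by an amount of order
$L^{-1/2}$ throughout the square. This gains energy of order $L^{3/2}$, while cutting the square out loses only $O(L)$.
For Theorem \ref{theorem: strict} we push $|df|$ above one at the contact points by independent random amounts.
Both these amounts and the original curve can be recovered from the new curve, and we apply the Ruelle inequality to the latter.

\begin{remark}
We do not prove Theorem \ref{theorem: main} for small $N$, for example $N=1$, and we do not compute $N_0$.
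The size of $N$ is used only in Step 4 of the proof of Proposition \ref{prop: surgery}.
By Theorem \ref{theorem: strict} (1), the first assertion of Theorem \ref{theorem: main} holds for any $N$ for which
energy-maximizing measures have contact points with positive probability.
\end{remark}

\section{Line bundles and mutual information} \label{section: preliminaries}

This section collects the analytic and information theoretic tools. All logarithms are natural.
We write $B(a,r)$ for the closed disc, omit the area element from integrals over the plane, and set
\[ \kappa_f=|df|^2,\qquad s_f=1-|df|^2. \]
In \S\S \ref{section: preliminaries} and \ref{section: energy}, the constants implicit in $\lesssim$ and $O(\cdot)$ are \textbf{universal}
unless otherwise stated. In particular they do not depend on $N$.

A holomorphic curve $g$ has \textbf{mean energy} $m$ if $(\pi r^2)^{-1}\int_{B(0,r)}\kappa_g\to m$ as $r\to\infty$.
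By rescaling $g$ to a Brody curve we get
\begin{equation} \label{eq: rescaling}
 m\leq\rho_N\sup_{\C}\kappa_g .
\end{equation}

\subsection{Holomorphic curves as sections of line bundles}

A \textbf{connection} means a unitary connection $D=d-2\pi i\alpha$ on the trivial line bundle over $\C$, where $\alpha$ is a smooth real $1$-form.
It acts componentwise on $\C^{N+1}$-valued sections.
Its \textbf{curvature} is the function $\kappa$ with $d\alpha=\kappa\,dx\wedge dy$.
Every smooth real function is a curvature, and over a simply connected domain the curvature determines $D$ up to gauge.
We write $\nabla=D_{\partial/\partial z}$ and $\nb=D_{\partial/\partial\bar z}$, so that
\begin{equation} \label{eq: commutator}
 \nb\nabla-\nabla\nb=-\pi\kappa,\qquad -4\nb\nabla=D^*D+2\pi\kappa .
\end{equation}
For a section $u$ we use the pointwise norm $|u|_k=\sum_{j\leq k}|D^ju|$.
For functions and vector fields, $D^j$ denotes ordinary derivatives.

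If $H$ is a nowhere vanishing $\C^{N+1}$-valued section with $\nb H=0$, then $g=[H]$ is a holomorphic curve and
\begin{equation} \label{eq: curvature formula}
 \kappa_g=\kappa+\frac{1}{4\pi}\Delta\log|H|^2 .
\end{equation}
Conversely, given a holomorphic curve $f$, divide a nowhere vanishing holomorphic lift by its norm.
We obtain a \textbf{unit lift} $F$, and a connection of curvature $\kappa_f$ with $\nb F=0$.

\begin{lemma} \label{lemma: local}
Let $f\colon\C\to\C P^N$ be holomorphic with $\kappa_f\leq4$, and let $F$ be a unit lift.
\begin{enumerate}
\item On $B(z_0,1/5)$ there is a holomorphic lift $\tilde F$ with $\langle\tilde F,F(z_0)\rangle=1$ and $1\leq|\tilde F|\leq\sqrt2$.
\item For each $k$ the function $|\kappa_f|_k+|F|_k$ is bounded by a constant depending only on $k$. Moreover
\[ \max_{B(z,1)}|s_f|_3\lesssim\Big(\int_{B(z,1)}|s_f|\Big)^{9/10}. \]
\item We have $\langle\nabla F,F\rangle=\langle\nabla^2F,F\rangle=0$, $|\nabla F|^2=\pi\kappa_f$ and
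\[ \nb\nabla F=-\pi\kappa_fF,\qquad \nb\nabla^2F=-2\pi\kappa_f\nabla F-\pi(\partial\kappa_f)F. \]
\end{enumerate}
\end{lemma}

\begin{proof}
The angle between two complex lines is $\sqrt{\pi}\,\dfs$, and $2\sqrt\pi/5<\pi/4$. This gives (1).
The Cauchy estimates for $\tilde F$ do not depend on $N$, which gives the first claim of (2).
The second follows from the interpolation inequality
$\|u\|_{C^3}\lesssim\|u\|_{L^1}^{9/10}\|u\|_{C^{48}}^{1/10}$ on the unit disc.
The last two formulas in (3) follow from (\ref{eq: commutator}).
The others come from applying $\partial$, $\partial^2$ and $\db\partial$ to $\langle F,F\rangle=1$.
\end{proof}

\subsection{Correction of approximately holomorphic sections}

A positive continuous function $\omega$ on $\C$ is \textbf{$A$-tempered} if $\omega(y)\leq A(1+|y-z|)^6\omega(z)$ for all $y,z$.
We say \textbf{tempered} when $A=1$.
This property is preserved by sums and by convolution with nonzero nonnegative functions, provided the result is finite.
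An example is
\[ K(z)=(1+|z|)^{-6}. \]
The next lemma is a weighted form of the sup-norm estimates used in the deformation theory of Brody curves \cite{MT}.

\begin{lemma} \label{lemma: correction}
For every $A\geq1$ there are $\varepsilon_A, C_A>0$ with the following property.
Let $D$ have curvature $\kappa\geq1/2$ with $|\kappa|_3\leq A$.
Let $H$ be a smooth $\C^{N+1}$-valued section such that
\[ |H|\geq1/2,\qquad |H|_2\leq A,\qquad |\nb H|_2\leq\omega\leq\varepsilon_A, \]
where $\omega$ is $A$-tempered. Then there is a holomorphic curve $g\colon\C\to\C P^N$ with
\[ \Big|\kappa_g-\kappa-\frac{1}{4\pi}\Delta\log|H|^2\Big|\leq C_A\,\omega,\qquad
   \Big|\int_{B(0,r)}(\kappa_g-\kappa)\Big|\leq C_A\,r\quad(r>0). \]
\end{lemma}

\begin{proof}
Constants in this proof depend on $A$. We solve $\nb\nabla u=\nb H$, that is, $(D^*D+2\pi\kappa)u=-4\nb H$.
Let $u_n$ be the solution on $B(0,n)$ with zero boundary values.
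Kato's inequality gives $(-\Delta+\pi)|u_n|\leq4\omega$.
The Green function $\mathcal{G}$ of $-\Delta+\pi$ on the plane is positive and integrable, and decays exponentially.
So the maximum principle yields $|u_n|\leq4\mathcal{G}*\omega\lesssim\omega$.
In the radial gauge on a unit disc the connection form is bounded in $C^3$.
The interior Schauder estimates therefore bound $u_n$ locally in $C^{3,1/2}$ by a multiple of $\omega$.
A subsequence converges to a solution $u$ on $\C$, which is smooth and satisfies $|u|_3\lesssim\omega$.

The section $H'=H-\nabla u$ satisfies $\nb H'=0$ and $|H'-H|_2\lesssim\omega$.
For small $\varepsilon_A$ we have $|H'|\geq1/4$. Put $g=[H']$.
The first claim follows from (\ref{eq: curvature formula}).
The second follows from (\ref{eq: curvature formula}) and the divergence theorem, because $\log|H'|^2$ has bounded gradient.
\end{proof}

\subsection{Mutual information} \label{subsection: information}

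We use the chain rule and the data-processing inequality for random variables with values in standard Borel spaces,
together with the following standard facts (see \cite{CT,Gray}).
\begin{itemize}
\item If $Z$ takes at most $n$ values, then $I(X;(Y,Z))\leq I(X;Y)+\log n$.
\item If $X_1,X_2,\dots$ are independent, then $I((X_n)_n;Y)\geq\sum_nI(X_n;Y)$.
\item (Shannon's lower bound.) If $X$ is uniform on $[0,\tau]$ and $Y$ is real-valued, then
$I(X;Y)\geq\log\left(\tau/(6\,\E|X-Y|)\right)$.
\end{itemize}
The last one holds because the differential entropy of $X$ given $Y$ is at most $1+\log(2\,\E|X-Y|)$.

\section{Energy-maximizing measures: Proof of Theorem \ref{theorem: contact}} \label{section: energy}

We first show that a curve with $|df|$ close to one can follow a slowly varying deformation of the plane.
Then we modify an arbitrary Brody curve so that $|df|$ becomes close to one, with almost no loss of energy.
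Together these give an upper bound on the energy in a large square.

\subsection{Deformation along a vector field}

\begin{proposition} \label{prop: strain}
There are universal constants $\varepsilon_1\in(0,1)$ and $C_1>0$ with the following property. Let $0<\varepsilon\leq\varepsilon_1$.
Let $f\colon\C\to\C P^N$ be a holomorphic curve of mean energy $m$ with $|s_f|_3\leq\varepsilon$.
Let $\omega\leq\varepsilon$ be tempered, and let $X\colon\C\to\C$ be bounded and smooth with
\[ |DX|\leq\omega,\qquad |D^jX|\leq\varepsilon\omega\quad(j=2,3,4). \]
Then $z\mapsto z+X(z)$ is a diffeomorphism of $\C$, and there is a holomorphic curve $g\colon\C\to\C P^N$ of mean energy $m$ with
\[ \kappa_g(z+X(z))\leq\kappa_f(z)-\dv X(z)+C_1\varepsilon\,\omega(z)\qquad(z\in\C). \]
\end{proposition}

\begin{proof}
For small $\varepsilon_1$ the map $\Phi(z)=z+X(z)$ is a $2$-bi-Lipschitz diffeomorphism, with Jacobian $J=1+\dv X+O(\omega^2)$.
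Its Beltrami coefficient $\beta=\db X/(1+\partial X)$ satisfies $|\beta|\lesssim\omega$ and $|D\beta|_2\lesssim\varepsilon\omega$.
In the coordinate $\zeta=\Phi(z)$ we have
\[ \frac{\partial}{\partial\bar\zeta}=\frac{\partial\Phi}{J}\,(\db-\beta\partial). \]
Let $F$ be a unit lift of $f$ and set $H=F-\frac{\beta}{2\pi}\nabla^2F$. By Lemma \ref{lemma: local} (3),
\begin{gather*}
 (\nb-\beta\nabla)H=-\beta s_f\nabla F-\frac{\beta\,\partial s_f}{2}F-\frac{\db\beta}{2\pi}\nabla^2F+\frac{\beta}{2\pi}\nabla(\beta\nabla^2F),\\
 |H|^2=1+\frac{|\beta|^2|\nabla^2F|^2}{4\pi^2}.
\end{gather*}
Hence $|(\nb-\beta\nabla)H|_2\lesssim\varepsilon\omega$ and $\big|\log|H|^2\big|_2\lesssim\varepsilon\omega$.

Push $H$ and the connection forward by $\Phi$.
The new curvature is $(\kappa_f/J)\circ\Phi^{-1}$. It is at least $1/2$ and universally bounded in $C^3$.
The function $\omega\circ\Phi^{-1}$ is $64$-tempered. So Lemma \ref{lemma: correction} applies in the coordinate $\zeta$ with a universal $A$,
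and gives $g$ with
\[ \kappa_g\circ\Phi=\kappa_f/J+O(\varepsilon\omega)=\kappa_f-\dv X+O(\varepsilon\omega). \]
The integral of the new curvature over $B(0,r)$ is $\int_{\Phi^{-1}B(0,r)}\kappa_f$.
Since $X$ is bounded, $g$ has mean energy $m$.
\end{proof}

\subsection{Removing the regions of low energy} \label{subsection: surgery}

Let $0<\eta\leq1$ and let $\ell$ be large. A \textbf{tile} is a closed square of the grid $10\ell\,\Z^2$.
We denote the tiles by $S_j$ and their centers by $a_j$.
Let $L$ be a positive integer multiple of $10\ell$ and put $Q=[0,L]^2$. ``Periodic'' means invariant under $L\Z^2$.

Fix $f\in\BN$. A tile $S\subset Q$ is \textbf{bad} if $\int_Ss_f\geq\eta$, and it is a \textbf{boundary tile} if it meets $\partial Q$.
Let $\mathcal{I}$ be the set of indices of the tiles in $Q$ that are bad or boundary tiles.
We replace $f$ near these tiles. The new curve may violate the bound $|df|\leq1$,
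but the total violation near each tile is much smaller than the room that we leave in its middle.

\begin{proposition} \label{prop: surgery}
There are universal constants $c_0\in(0,1]$ and $C_0>0$ with the following property.
Given $\varepsilon>0$, let $\eta$ be sufficiently small and $\ell$ sufficiently large in terms of $\varepsilon$,
and let $N$ be sufficiently large in terms of $\ell$.
Then for all $L$ and $f$ as above there are a holomorphic curve $g\colon\C\to\C P^N$ and bounded periodic functions $\sigma,v\geq0$ such that:
\begin{enumerate}
\item $g$ has mean energy at least $L^{-2}\big(\int_Q\kappa_f-L\big)$.
\item $|s_g|_3\leq\varepsilon$ and $\kappa_g\leq1-\sigma+C_0K*v$ on $\C$.
\item For each tile $S_j\subset Q$, on $B(a_j,3\ell)$ we have $\sigma\geq c_0\eta\ell^{-2}$ if $j\in\mathcal{I}$, and $\sigma=s_f$ if $j\notin\mathcal{I}$.
\item On $Q$ we have $v=\sum_{j\in\mathcal{I}}v_j$, where $v_j\geq0$ is supported in $B(a_j,10\ell)$ and $\int v_j\lesssim\ell^{-1/5}$.
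\end{enumerate}
\end{proposition}

\begin{proof}
Put $s=s_f$ and $w=\ell^{3/5}$, and let $|\cdot|_\infty$ be the max-norm on $\C=\mathbb{R}^2$.
Let $Q_0$ be the union of the tiles $S_j\subset Q$ with $j\notin\mathcal{I}$. The proof has five steps.

\textbf{Step 1: Cut-off functions.}
For $j\in\mathcal{I}$, the integral of $s$ over the tiles of $Q_0$ adjacent to $S_j$ is at most $8$.
By averaging we find $r_j\in[11\ell/2,13\ell/2]$ such that
\begin{equation} \label{eq: frame}
 \int_{W_j\cap Q_0}s\lesssim\frac{w}{\ell},\qquad\text{where } W_j=\big\{z\mid\big||z-a_j|_\infty-r_j\big|\leq3w\big\}.
\end{equation}
Take smooth $\chi_j,\zeta_j\colon\C\to[0,1]$, with $k$-th derivatives $O(w^{-k})$ for $k\leq 6$, such that
\begin{itemize}
\item $\chi_j=0$ for $|z-a_j|_\infty\leq r_j-w$, and $\chi_j=1$ for $|z-a_j|_\infty\geq r_j+w$;
\item $\zeta_j=1$ for $|z-a_j|_\infty\leq r_j-2w$, and $\zeta_j$ is supported in the square $U_j=\{|z-a_j|_\infty\leq r_j-3w/2\}$.
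\end{itemize}
Put $\zeta=1-\prod_{j\in\mathcal{I}}(1-\zeta_j)$.
The functions $\prod_{j\in\mathcal{I}}\chi_j$ and $(1-\zeta)s$ vanish within distance $\ell/4$ of every $S_j$ with $j\in\mathcal{I}$,
and in particular near $\partial Q$.
Let $\chi$ and $\sigma_0$ be the periodic extensions of their restrictions to $Q$. These are smooth.
At each point at most four factors of the products are nontrivial, so $\chi$ and $\zeta$ also have $k$-th derivatives $O(w^{-k})$.
The unit disc around a point of $Q\cap\supp\sigma_0$ lies in $Q_0$. Hence $|\sigma_0|_3\lesssim\eta^{9/10}$ by Lemma \ref{lemma: local} (2).

\textbf{Step 2: A new connection.}
Write $\zeta s=\sum_{j\in\mathcal{I}}s_j$ with measurable $s_j\geq0$ such that $s_j$ is supported in $U_j$ and equals $s$ in the interior of $S_j$.
Choose $m_j\in[\eta,\eta+1)$ with $\int s_j-m_j\in\Z$. If $S_j$ is bad, then $\int s_j\geq\eta$ and hence $m_j\leq\int s_j$.
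Fix a smooth $b\geq0$ of integral one, supported in $B(0,4)$ and positive on $B(0,3)$.
Set $b_j(z)=\ell^{-2}b((z-a_j)/\ell)$ and
\[ \kappa^\sharp=\kappa_f+\sum_{j\in\mathcal{I}}(s_j-m_jb_j)=1-(1-\zeta)s-\sum_{j\in\mathcal{I}}m_jb_j . \]
Let $\sigma$ be the periodic extension of $(1-\kappa^\sharp)|_Q$, and put $\kappa=1-\sigma$.
Then $\sigma$ is smooth and nonnegative, (3) holds, and $|\sigma|_3\lesssim\eta^{9/10}+\ell^{-2}$.
We may therefore assume $1/2\leq\kappa\leq1$.
There are at most $4L/(10\ell)$ boundary tiles, and $U_j\subset Q$ for the other $j\in\mathcal{I}$. Since $m_j\leq2$, we get
\begin{equation} \label{eq: energy of kappa}
 \int_Q\kappa\geq\int_Q\kappa_f-L .
\end{equation}

Let $D^\sharp$ be a connection of curvature $\kappa^\sharp$.
It differs from the connection of $f$ by $-2\pi i\alpha$, where $d\alpha=\sum_j(s_j-m_jb_j)\,dx\wedge dy$.
A loop in $\C\setminus\bigcup_jU_j$ has a constant winding number $n_j$ on each $U_j$.
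So the integral of $\alpha$ along it is $\sum_jn_j(\int s_j-m_j)$, which is an integer.
Thus the two connections are gauge equivalent over $\C\setminus\bigcup_jU_j$.

From now on $D$ denotes a connection of curvature $\kappa$.
Over each period square it is gauge equivalent to a translate of $D^\sharp|_Q$.
Transferring a unit lift of $f$ by these equivalences, we obtain a unit section $F$ with $\nb F=0$ on a neighborhood of $\supp\chi$.
There we have $\sigma=\sigma_0$, and the bounds on $|F|_k$ and the identities of Lemma \ref{lemma: local} hold with $\kappa$ in place of $\kappa_f$.

\textbf{Step 3: The error function.}
Let $\Omega$ and $W$ be the periodic extensions of the sets
\[ Q\cap\bigcup_{j\in\mathcal{I}}\{|z-a_j|_\infty\leq r_j+2w\},\qquad
   Q\cap\bigcup_{j\in\mathcal{I}}\big\{\big||z-a_j|_\infty-r_j\big|\leq2w\big\}. \]
They contain the $w$-neighborhoods of $\supp(1-\chi)$ and of $\supp D\chi$ respectively. Define
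\[ v(z)=1_\Omega(z)\Big(\max_{B(z,1)}|\sigma_0|_3+\ell^{-3}\Big)+w^{-3}1_W(z),\qquad V=K*v. \]
To decompose $v$ on $Q$, we assign each point of $\Omega$, and each point of $W$, to an index $j$ responsible for it in the above unions.
Suppose that $z\in\Omega\cap Q$ is assigned to $j$ and that $B(z,1)$ meets $\supp\sigma_0$.
Then $B(z,1)\subset W_j\cap Q_0$, so Lemma \ref{lemma: local} (2) gives
\[ \max_{B(z,1)}|\sigma_0|_3\lesssim\Big(\int_{B(z,1)\cap W_j\cap Q_0}s\Big)^{9/10}. \]
The area of $W_j$ is $O(\ell w)$. By H\"older's inequality and (\ref{eq: frame}),
\[ \int v_j\lesssim(\ell w)^{1/10}(w/\ell)^{9/10}+\ell^{-1}+\ell w^{-2}\lesssim\ell^{-1/5}. \]
This proves (4), and it implies $V\lesssim\ell^{-1/5}$. The function $V$ is tempered.
Since $|Db_j|_1\lesssim\ell^{-3}$, the definition of $v$ shows that
\begin{equation} \label{eq: V dominates}
\begin{aligned}
 |\sigma_0|_3+|D\kappa|_1+\ell^{-3}&\lesssim V&&\text{within distance $w/2$ of }\supp(1-\chi),\\
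 w^{-3}&\lesssim V&&\text{within distance $w/2$ of }\supp D\chi.
\end{aligned}
\end{equation}

\textbf{Step 4: An approximately holomorphic section.}
First we cut off the old curve. Set
\[ H_1=\chi F+\frac{\db\chi}{\pi}\nabla F+\frac{\db^2\chi}{2\pi^2}\nabla^2F, \]
extended by zero. By Lemma \ref{lemma: local} (3),
\[ \nb H_1=\sigma_0\Big(\db\chi\,F+\frac{\db^2\chi}{\pi}\nabla F\Big)+\frac{\partial\sigma_0\,\db^2\chi}{2\pi}F+\frac{\db^3\chi}{2\pi^2}\nabla^2F . \]
Also $|H_1|^2-\chi^2$ is the sum of $\kappa|\db\chi|^2/\pi$ and of terms containing at least three derivatives of $\chi$ in total.
So (\ref{eq: V dominates}) gives
\begin{equation} \label{eq: H1}
 |H_1|_2\lesssim1,\quad|\nb H_1|_2\lesssim V,\quad\big||H_1|^2-\chi^2\big|\lesssim w^{-2},\quad\big|D(|H_1|^2-\chi^2)\big|_1\lesssim V.
\end{equation}

Next we fill the hole with Gaussian peak sections, a technique going back to Tian \cite{Tian} and Donaldson \cite{Donaldson}.
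Fix a smooth radial function $\theta\colon\C\to[0,1]$, supported in $B(0,w/2)$ and equal to one on $B(0,w/4)$, with $|\theta|_3\lesssim1$.
For $\xi\in\supp(1-\chi)$, let $\tau_\xi$ be a scalar unit section that is parallel along the rays from $\xi$. Then
\[ \nb\tau_\xi=\frac{\pi}{2}\kappa_\xi(z)(z-\xi)\tau_\xi,\qquad\kappa_\xi(z)=2\int_0^1\kappa(\xi+t(z-\xi))\,t\,dt, \]
and $|\tau_\xi|_2\lesssim(1+|z-\xi|)^2$. Put
\[ k_\xi(z)=\theta(z-\xi)\,e^{-\pi\kappa(\xi)|z-\xi|^2/2}\,\tau_\xi(z). \]
The section $\nb k_\xi$ is the sum of $\frac\pi2(\kappa_\xi(z)-\kappa(\xi))(z-\xi)k_\xi$ and a term containing $\db\theta$.
For $z\in B(\xi,w/2)$, (\ref{eq: V dominates}) and the temperedness of $V$ give
\[ |\kappa_\xi-\kappa(\xi)|_2(z)\lesssim(1+|z-\xi|)\max_{[\xi,z]}|D\kappa|_1\lesssim(1+|z-\xi|)^7V(z). \]
The term containing $\db\theta$ is supported where $|z-\xi|\geq w/4$, and its $|\cdot|_2$-norm is $O(\ell^{-3}e^{-|z-\xi|})$. Therefore
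\begin{equation} \label{eq: peak}
 |k_\xi|_2(z)\lesssim e^{-|z-\xi|},\qquad|\nb k_\xi|_2(z)\lesssim e^{-|z-\xi|}V(z).
\end{equation}

Let $h=\ell^{-3}$ and $\Xi=h\Z^2\cap\supp(1-\chi)$. We choose unit vectors $\mathbf{e}_\xi\in\C^{N+1}$ for $\xi\in\Xi$ such that
\begin{itemize}
\item[(a)] $\mathbf{e}_\xi\perp \mathbf{e}_{\xi'}$ whenever $0<|\xi-\xi'|\leq w$;
\item[(b)] $|\langle D^kF(z),\mathbf{e}_\xi\rangle|\leq\ell^{-6}$ for $k\leq4$ and $z\in B(\xi,w)\cap\supp\chi$.
\end{itemize}
The disc $B(\xi,w)$ meets $\supp\chi$ in at most one period square.
There the left-hand side of (b) can be computed with a unit lift of a translate of $f$, and it is universally Lipschitz by Lemma \ref{lemma: local} (2).
So (b) holds if $\mathbf{e}_\xi$ is orthogonal to the covariant derivatives of order at most four of this lift at the points of an $\ell^{-7}$-net of the disc.
Hence, when we choose the $\mathbf{e}_\xi$ one after another, each is subject to a number of homogeneous linear conditions bounded in terms of $\ell$ alone.
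The choice is possible for $N$ large in terms of $\ell$. Define
\[ H_2=\sum_{\xi\in\Xi}h\sqrt{(1-\chi(\xi)^2)\kappa(\xi)}\;k_\xi\,\mathbf{e}_\xi,\qquad H=H_1+H_2. \]
By (a), the terms that contribute at a given point are mutually orthogonal, and so are their covariant derivatives.
Thus (\ref{eq: peak}) and (b) give
\begin{equation} \label{eq: H2}
 |H_2|_2\lesssim1,\qquad|\nb H_2|_2\lesssim V,\qquad|\langle H_1,H_2\rangle|_2\lesssim V.
\end{equation}
For the last estimate we used $\sum_\xi he^{-|z-\xi|}\ell^{-6}\lesssim\ell^{-3}$, and $\ell^{-3}\lesssim V$ on $\supp H_2$.

\textbf{Step 5: The norm of $H$.}
Let $n(t,y)=te^{-\pi t|y|^2}$, which is a probability density in $y$. By (a), $|H_2|^2(z)$ is a Riemann sum of mesh $h$ for
\[ P(z)=\int_{\C}(1-\chi^2)(z+y)\;n(\kappa(z+y),y)\;\theta(y)^2\,dy . \]
As functions of $\xi=z+y$, the integrand and its $z$-derivatives of order at most two have gradient $O(e^{-|z-\xi|})$.
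Hence $\big||H_2|^2-P\big|_2\lesssim h$.
Both $|H_2|^2$ and $P$ vanish beyond distance $w/2$ of $\supp(1-\chi)$, so $\big||H_2|^2-P\big|_2\lesssim V$.

Differentiate the displayed integral $k$ times, where $k=0,1,2$.
By (\ref{eq: V dominates}) and the temperedness of $V$, the terms in which a derivative falls on $\kappa$ are $O(V(z))$.
For the same reason, replacing $\kappa(z+y)$ by $\kappa(z)$ in the remaining term costs $O(V(z))$. So
\[ D^kP(z)=\int_{\C}D^k(1-\chi^2)(z+y)\;n(\kappa(z),y)\;\theta(y)^2\,dy+O(V(z)). \]
Expand the first factor at $y=0$. The linear term integrates to zero by symmetry,
and hence the integral equals $D^k(1-\chi^2)(z)+O(w^{-k-2})$.
For $k=1,2$ the error vanishes beyond distance $w/2$ of $\supp D\chi$, so it is $O(V(z))$.
Together with (\ref{eq: H1}) and (\ref{eq: H2}), this yields
\[ \big||H|^2-1\big|\lesssim\ell^{-1/5},\qquad\big|\Delta\log|H|^2\big|\lesssim V,\qquad|H|_2\lesssim1,\qquad|\nb H|_2\lesssim V. \]
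Lemma \ref{lemma: correction}, with a universal $A$, now gives a curve $g$ with $|\kappa_g-\kappa|\leq C_0V$ and mean energy $L^{-2}\int_Q\kappa$.
So (1) follows from (\ref{eq: energy of kappa}).
Finally $|s_g|\lesssim\eta^{9/10}+\ell^{-1/5}$, and Lemma \ref{lemma: local} (2) gives $|s_g|_3\leq\varepsilon$ for small $\eta$ and large $\ell$.
\end{proof}

\subsection{The energy in a large square}

For a tile $S$ and $f\in\BN$ we define
\[ \gamma_S(f)=\begin{cases}1&\text{if }\int_Ss_f\geq\eta,\\ \min_Ss_f&\text{otherwise.}\end{cases} \]
It vanishes exactly when $\int_Ss_f<\eta$ and $S$ contains a contact point.

\begin{theorem} \label{theorem: energy}
For every sufficiently small $\eta>0$ there are $\ell$, $N_0$ and $c>0$ such that
\[ \int_{[0,L]^2}|df|^2\leq\rho_NL^2+L-\frac{c}{\sqrt L}\sum_{S\subset[0,L]^2}\gamma_S(f) \]
for all $N\geq N_0$, $f\in\BN$ and positive integer multiples $L$ of $10\ell$. The sum runs over tiles.
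\end{theorem}

\begin{proof}
Let $\varepsilon\leq\varepsilon_1$ be a universal constant fixed below, and let $\ell\geq1/\varepsilon$.
We use two radial vector fields. The first expands a small disc, and the second contracts a large one while expanding the rest of the plane:
\begin{align*}
 Y(z)&=z\,p(z),&p(z)&=(\varepsilon^{-2}+|z|^2)^{-19/20}(1+|z|^2/\ell^2)^{-2},\\
 Z(z)&=-z\,q(z),&q(z)&=(1+|z|^2/\ell^2)^{-5/4}.
\end{align*}
The functions $p$ and $q$ are tempered, and $p\geq\varepsilon^2K$.
There is a universal $C_2$, independent of $\varepsilon$ and $\ell$, with
\begin{equation} \label{eq: derivatives of fields}
 |D^kY|\leq C_2\varepsilon^{k-1}p,\qquad|D^kZ|\leq C_2\varepsilon^{k-1}q\qquad(1\leq k\leq4).
\end{equation}
A direct calculation gives
\begin{equation} \label{eq: divergences}
\begin{aligned}
 \dv Y&=p\Big(2-\frac{19}{10}\frac{|z|^2}{\varepsilon^{-2}+|z|^2}-\frac{4|z|^2}{\ell^2+|z|^2}\Big)\geq\frac{p}{10}-4\ell^{-19/10}q,\\
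 \dv Z&=q\Big(\frac52\frac{|z|^2}{\ell^2+|z|^2}-2\Big)\geq\frac q4-3\cdot1_{B(0,3\ell)}.
\end{aligned}
\end{equation}
We fix $\varepsilon=\min(\varepsilon_1,1/(40C_1C_2))$ and $A_0=20C_0\varepsilon^{-2}$.
Let $\eta$ be small enough for Proposition \ref{prop: surgery}.
We take $\ell$ large in terms of $\eta$, and then $N_0$ large in terms of $\ell$.
Let $g,\sigma,v$ be given by that proposition.

For a tile $S_j\subset Q$ put $t_j=c_0\eta\ell^{-2}/3$ if $j\in\mathcal{I}$, and $t_j=c_0\eta\ell^{-2}\gamma_{S_j}(f)/3$ otherwise.
Extend the $t_j$ periodically to all tiles of the plane. By Proposition \ref{prop: surgery} (3),
\begin{equation} \label{eq: room}
 3\sum_jt_j1_{B(a_j,3\ell)}\leq\sigma .
\end{equation}
Define
\[ X(z)=A_0(Y*v)(z)+\sum_jt_j\big(Z(z-a_j)-Z(-a_j)\big), \]
\[ \omega_1(z)=\sum_jt_jq(z-a_j),\qquad\omega_0=A_0\,p*v+\omega_1 . \]
The series converge locally uniformly, together with their derivatives, because $DZ$ and $q$ decay like $|z|^{-5/2}$.
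The derivative of the series in $X$ is periodic. It has mean zero, since $Z$ decays like $|z|^{-3/2}$ and so $\int_\C DZ=0$.
Therefore $X$ is periodic, and in particular bounded.

Proposition \ref{prop: surgery} (4) gives
\[ p*v\lesssim\ell^{-1/5},\qquad q*v\lesssim\ell^{-1/5}\cdot\eta^{-1}\ell^2\,\omega_1. \]
We also have $\omega_1\lesssim\ell^{-2}$.
Since $-\frac{19}{10}-\frac15+2<0$, for large $\ell$ we get $4A_0\ell^{-19/10}\,q*v\leq\omega_1/8$ and $C_2\omega_0\leq\varepsilon$.
Then (\ref{eq: divergences}), (\ref{eq: room}) and the choice of $A_0$ imply
\[ \dv X\geq\frac{\omega_0}{10}-\sigma,\qquad\kappa_g\leq1-\sigma+\frac{\omega_0}{20}. \]
By (\ref{eq: derivatives of fields}) we can apply Proposition \ref{prop: strain} to $g$, $X$ and $\omega=C_2\omega_0$.
We obtain a curve $g'$ with the same mean energy as $g$ and
\[ \kappa_{g'}(z+X(z))\leq1-\frac{\omega_0(z)}{20}+C_1C_2\varepsilon\,\omega_0(z)\leq1-\frac{\omega_0(z)}{40}. \]
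Keeping in $\omega_1(z)$ only the tiles of a period square containing $z$, we see that
\[ \omega_0(z)\gtrsim\eta\ell^{-2}(\ell/L)^{5/2}\sum_{S\subset Q}\gamma_S(f)\qquad(z\in\C). \]
Now (\ref{eq: rescaling}) for $g'$ gives, with $c'=c'(\eta,\ell)>0$,
\[ L^{-2}\Big(\int_Q\kappa_f-L\Big)\leq\rho_N\Big(1-c'L^{-5/2}\sum_{S\subset Q}\gamma_S(f)\Big). \]
The theorem follows with $c=c'\rho_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: contact}]
Take a small $\eta$, and let $\ell$, $N_0$ and $c$ be given by Theorem \ref{theorem: energy}. Put $r=10\ell$ and $S=[0,r]^2$.
If $\mu$ is energy-maximizing, then by (\ref{eq: mdim}) the $\mu$-average of $\int_{[0,L]^2}|df|^2$ is $\rho_NL^2$.
Integrating Theorem \ref{theorem: energy}, we get
\[ \frac{c}{\sqrt L}\cdot\frac{L^2}{r^2}\int\gamma_S\,d\mu\leq L. \]
Letting $L\to\infty$, we find $\gamma_S=0$ almost everywhere.
So the closed conditions $\min_Ss_f=0$ and $\int_Ss_f\leq\eta$ hold on $\supp\mu$.
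As the support is invariant, they hold for all translates of $S$.
Hence every $f\in\supp\mu$ lies in $\mathcal{J}_r$, and $s_f\lesssim\eta^{9/10}$ by Lemma \ref{lemma: local} (2).
It remains to choose $\eta$ small in terms of $\delta$.
\end{proof}

\section{Contact points and rate distortion dimension: Proof of Theorem \ref{theorem: strict}} \label{section: dimension}

We now show that contact points cost dimension. In this section $N\geq1$ is arbitrary.
The letters $F,G$ denote nowhere vanishing \textit{holomorphic} lifts of curves $f,g$.
Note that $\kappa_f=|F\wedge\partial F|^2/(\pi|F|^4)$ is a smooth function of $(F,\partial F)$.

\subsection{A deformation near a contact point}

\begin{lemma} \label{lemma: chart}
Let $f_*\in\BN$ satisfy $\int_\C\kappa_{f_*}=\infty$, and let $a_*$ be a contact point of $f_*$.
There are a linear form $\varphi$ on $\C^{N+1}$, a vector $\mathbf{e}\in\ker\varphi$, disjoint closed discs $B_1,\dots,B_4$, a number $b>0$
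and a compact neighborhood $\mathcal{U}$ of $(f_*,a_*)$ in $\BN\times\C$ such that the following hold for all $(f,a)\in\mathcal{U}$.
\begin{enumerate}
\item $\varphi(F)$ has a zero $p_i(f)\in B_i$, continuous in $f$, and $|\varphi(F(z))|\geq b\,|z-p_i(f)|\,|F(z)|$ on $B_i$.
\item Put $r_f(z)=(z-a_*)/\prod_{i=1}^4(z-p_i(f))$ and $f_t=[F+t\varphi(F)r_f\mathbf{e}]$ for small real $t$. Then
$\frac{d}{dt}\big|_{t=0}\kappa_{f_t}(a)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Crofton's formula, $\int_\C\kappa_{f_*}$ is the average number of intersections of $f_*$ with a hyperplane.
Almost every hyperplane avoids $f_*(a_*)$ and, by Sard's theorem, is transverse to $f_*$.
So we can choose $\varphi$ such that $\varphi(F_*)$ has four simple zeros and does not vanish at $a_*$.
Let $B_i$ be small discs centered at these zeros. Then (1) holds near $f_*$ by Hurwitz's theorem.

Normalize $F_*$ near $a_*$ by $\varphi(F_*)=1$, and put $\mathbf{e}=\partial F_*(a_*)/\partial r_{f_*}(a_*)\in\ker\varphi$.
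The deformation fixes $F_*(a_*)$ and multiplies $\partial F_*(a_*)$ by $1+t$.
So the derivative in (2) equals $2$ at $(f_*,a_*)$, and (2) follows by continuity.
\end{proof}

With these data we associate the compact set
\[ \mathcal{A}=\{f\in\BN\mid f\text{ has a contact point $a$ with }(f,a)\in\mathcal{U}\}. \]

\begin{proposition} \label{prop: drop}
There is $c(\mathcal{A})>0$ such that $\urdim(\mu)\leq\int\psi\,d\mu-c(\mathcal{A})\mu(\mathcal{A})$ for all $\mu\in\MT$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem: strict}, assuming Proposition \ref{prop: drop}]
By Lemma \ref{lemma: local} (2), the unit disc around a contact point carries a definite amount of energy.
So a curve whose set of contact points is unbounded has infinite energy.

(1) Suppose that contact points occur with positive probability.
Then the set of curves having a contact point in $[0,1]^2$ has positive measure.
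By Poincar\'e recurrence almost all of these curves have infinite energy.
Since $\BN\times\C$ is second countable, almost all of them are covered by countably many sets $\mathcal{A}$.
One of these has positive measure, so the Ruelle inequality is strict.

(2) The set of $(f,a)\in\mathcal{J}_r\times[0,r]^2$ with $\kappa_f(a)=1$ is compact.
So $\mathcal{J}_r$ is covered by finitely many sets $\mathcal{A}_1,\dots,\mathcal{A}_n$, independent of $\mu$.
If $\mathcal{J}_r\neq\emptyset$, one of them has measure at least $\mu(\mathcal{J}_r)/n$, and we take $c(N,r)=\min_ic(\mathcal{A}_i)/n$.
\end{proof}

It remains to prove Proposition \ref{prop: drop}. We fix the data of Lemma \ref{lemma: chart}.
From now on, implicit constants may depend on them, but not on the parameters $M\geq1$ and $\tau\in(0,1]$ introduced below.

\subsection{Recovering the curve and the parameters}

Let $\Lambda$ be a translate of $M\Z^2$, and put $k_\lambda(z)=(1+|z-\lambda|)^{-3}$ for $\lambda\in\Lambda$. Then $\sum_\lambda k_\lambda\lesssim1$.
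A site $\lambda$ is \textbf{active} for $f\in\BN$ if $T^\lambda f\in\mathcal{A}$.
In that case we put $r_\lambda(z)=r_{T^\lambda f}(z-\lambda)$.
The function $|\varphi(F)|/|F|$ is bounded and Lipschitz, and it vanishes at the four separated poles of $r_\lambda$.
So $\varphi(F)r_\lambda$ is holomorphic and
\begin{equation} \label{eq: decay}
 |\varphi(F)r_\lambda|\lesssim k_\lambda|F| .
\end{equation}
For $t\in[-\tau,\tau]^\Lambda$ we define
\[ \Psi_tf=[G],\qquad G=F+\varphi(F)\sum_{\lambda\text{ active}}t_\lambda r_\lambda\,\mathbf{e}. \]
Since $\varphi(\mathbf{e})=0$, we have $\varphi(G)=\varphi(F)$.
We take $\tau$ so small that $|G-F|\leq|F|/4$ and $\kappa_{\Psi_tf}\leq4$.
This is possible by (\ref{eq: decay}), Lemma \ref{lemma: local} (1) and the Cauchy estimates. We also have
\begin{equation} \label{eq: size of deformation}
 \dfs(\Psi_tf(z),f(z))\lesssim\sum_\lambda|t_\lambda|k_\lambda(z).
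\end{equation}

Let $\lambda$ be active with $t_\lambda\geq0$. Take a contact point $z_\lambda$ of $f$ with $(T^\lambda f,z_\lambda-\lambda)\in\mathcal{U}$.
By Lemma \ref{lemma: chart} (2) and Taylor's formula,
\begin{equation} \label{eq: violation}
 \kappa_{\Psi_tf}(z_\lambda)\geq1+t_\lambda-O\Big(\tau t_\lambda+\sum_{\lambda'\neq\lambda}|t_{\lambda'}|k_{\lambda'}(\lambda)\Big).
\end{equation}
This inequality lets us read off $t$ from $\Psi_tf$.

\begin{lemma} \label{lemma: recovery}
The following holds if $M$ is sufficiently large and $\tau$ is sufficiently small.
Let $Q=[0,L]^2$ with $L\geq2$. Suppose that $f,f'\in\BN$ have the same set $\Sigma$ of active sites in $Q$.
Let $t,t'\in[0,\tau]^\Lambda$, and put $g=\Psi_tf$, $g'=\Psi_{t'}f'$ and $\delta(z)=\dfs(g(z),g'(z))$. Then
\[ \sum_{\lambda\in\Sigma}|t_\lambda-t'_\lambda|+\int_Q\mathbf{d}(T^zf,T^zf')\ \lesssim\ \int_Q\max_{z+[0,1/2]^2}\delta\ +\ L\log L. \]
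\end{lemma}

\begin{proof}
Primes mark the objects associated with $f'$ and $t'$. Denote the right-hand side by $\mathcal{E}$.
Fix $r_1$ such that $B(0,r_1-1)$ contains the discs $B_i$ and the projection of $\mathcal{U}$ to $\C$.
Put $\delta_\lambda=\max_{B(\lambda,r_1)}\delta$ for $\lambda\in\Lambda\cap Q$, and $\delta_\lambda=1$ for $\lambda\in\Lambda\setminus Q$. Define
\[ E(z)=\max_{B(z,1)}\delta+\sum_{\lambda\in\Lambda}\delta_\lambda k_\lambda(z). \]
A disc of bounded radius is covered by boundedly many squares of side $1/2$.
Also $\sum_{\lambda\notin Q}k_\lambda(z)\lesssim(1+\dist(z,\partial Q))^{-1}$ on $Q$. Hence
\begin{equation} \label{eq: sum of E}
 \int_Q\max_{B(z,2)}E+\sum_{\lambda\in\Lambda\cap Q}\max_{B(\lambda,r_1)}E\lesssim\mathcal{E}.
\end{equation}

First we compare the poles. Let $\lambda\in\Sigma$, and let $p,p'$ be the poles of $r_\lambda,r'_\lambda$ in $\lambda+B_i$.
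We have $\varphi(G'(p'))=0$. By Lemma \ref{lemma: chart} (1),
\begin{equation} \label{eq: poles}
 |p-p'|\lesssim\frac{|\varphi(F(p'))|}{|F(p')|}\lesssim\frac{|\varphi(G(p'))|}{|G(p')|}\lesssim\delta(p')\leq\delta_\lambda .
\end{equation}

Put $x_\lambda=t_\lambda-t'_\lambda$ for $\lambda\in\Sigma$ and $x_\lambda=0$ otherwise. Let $\hat f=\Psi_xf$. We claim that
\begin{equation} \label{eq: comparison}
 \dfs(\hat f(z_0),f'(z_0))+|\kappa_{\hat f}(z_0)-\kappa_{f'}(z_0)|\lesssim E(z_0)\qquad(z_0\in\C).
\end{equation}
The left-hand side is bounded, so we may assume that $E(z_0)$ is small.
By Lemma \ref{lemma: local} (1) we can then normalize the lifts on $B(z_0,1/5)$ so that
$1\leq|G|,|G'|\leq2$ and $|G-G'|\lesssim\max_{B(z_0,1)}\delta$.
The curves $\hat f$ and $f'$ have the lifts
\[ G-\varphi(G)\Big(\sum_{\lambda\in\Sigma}t'_\lambda r_\lambda+\sum_{\lambda\notin Q}t_\lambda r_\lambda\Big)\mathbf{e},\qquad
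   G'-\varphi(G')\Big(\sum_{\lambda\in\Sigma}t'_\lambda r'_\lambda+\sum_{\lambda\notin Q}t'_\lambda r'_\lambda\Big)\mathbf{e}, \]
where the sums over $\lambda\notin Q$ contain the sites active for $f$ and for $f'$ respectively.
Both lifts have norm between $1/2$ and $4$.
By (\ref{eq: decay}), each term with $\lambda\notin Q$ is $O(k_\lambda(z_0))$.
For $\lambda\in\Sigma$, choose a circle around $z_0$, of radius between $1/10$ and $1/5$,
at distance at least $1/200$ from the eight poles of $r_\lambda$ and $r'_\lambda$. On this circle (\ref{eq: poles}) gives
\[ |\varphi(G)r_\lambda-\varphi(G')r'_\lambda|\lesssim\Big(\max_{B(z_0,1)}\delta+\delta_\lambda\Big)k_\lambda(z_0). \]
By the maximum principle the same bound holds on $B(z_0,1/10)$.
So the two lifts differ by $O(E(z_0))$ on that disc, and the Cauchy estimates give (\ref{eq: comparison}).

Let $\lambda\in\Sigma$ and suppose $x_\lambda\geq0$.
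Since $f'$ is a Brody curve, (\ref{eq: comparison}) gives $\kappa_{\hat f}(z_\lambda)\leq1+O(E(z_\lambda))$.
Comparing this with (\ref{eq: violation}), we get
\[ |x_\lambda|\lesssim\max_{B(\lambda,r_1)}E+\tau|x_\lambda|+\sum_{\lambda'\neq\lambda}|x_{\lambda'}|k_{\lambda'}(\lambda). \]
If $x_\lambda<0$, the same inequality follows by exchanging $(f,t)$ and $(f',t')$.
Summing over $\Sigma$ and using (\ref{eq: sum of E}), we obtain
\[ \sum_\lambda|x_\lambda|\lesssim\mathcal{E}+(\tau+M^{-3})\sum_\lambda|x_\lambda| . \]
For small $\tau$ and large $M$ this gives $\sum_\lambda|x_\lambda|\lesssim\mathcal{E}$.
Finally we bound the distance from $f$ to $\hat f$ by (\ref{eq: size of deformation}),
and the distance from $\hat f$ to $f'$ by (\ref{eq: comparison}) and (\ref{eq: sum of E}).
This gives $\int_Q\mathbf{d}(T^zf,T^zf')\lesssim\mathcal{E}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: drop}}

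Fix $M$ and $\tau$ as in Lemma \ref{lemma: recovery}.
Let $\mu\in\MT$ and put $\varrho=\mu(\mathcal{A})/M^2$. We will show that $\urdim(\mu)+\varrho\leq\int\psi\,d\mu$.
By Theorem \ref{theorem: Tsukamoto} (1) we may assume $\varrho>0$.

Take independent random variables $f$, $u$ and $t_n$ $(n\in\Z^2)$.
Here $f$ has law $\mu$, $u$ is uniform on $[0,M)^2$, and each $t_n$ is uniform on $[0,\tau]$.
Let $\Lambda=u+M\Z^2$, attach $t_n$ to the site $u+Mn$, and set $g=\Psi_tf$.
The law of $g$ is translation invariant. Since $\kappa_g\leq4$, the curve $\tilde g(z)=g(z/2)$ is a Brody curve. Let $\nu\in\MT$ be its law.

The difference $\kappa_g-\kappa_f$ is the Laplacian of the uniformly bounded function $\frac1{2\pi}\log(|G|/|F|)$.
The expectation of this function does not depend on $z$. So $\E\kappa_g(0)=\E\kappa_f(0)$, and the Ruelle inequality for $\nu$ reads
\begin{equation} \label{eq: Ruelle for nu}
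 4\,\urdim(\nu)\leq4\int\psi\,d\nu=\int\psi\,d\mu .
\end{equation}

We estimate $R(\nu,\varepsilon)$ from below. Let $L\geq2$ satisfy $\log L<\varepsilon L$, and put $Q=[0,L]^2$.
Let $Y$ be any random variable, coupled with $\tilde g$, that is admissible in the definition of $R_{2L}(\nu,\varepsilon)$.
We may assume that $Y$ and $(f,u,t)$ are conditionally independent given $\tilde g$.
Let $\Sigma$ be the set of $n\in\Z^2$ such that $u+Mn$ lies in $Q$ and is active for $f$.
It is a function of $(f,u)$, it takes at most $2^{(L+1)^2}$ values, and $\E|\Sigma|=\varrho L^2$.

Put $\Theta=(Y,u,\Sigma)$, and let $(f',t')$ be a conditionally independent copy of $(f,t)$ given $\Theta$.
(Conditional resampling of Brody curves is also used in \cite{LWW}.)
Then $(f',t',\Theta)$ has the same law as $(f,t,\Theta)$.
So $f'$ has the same active sites in $Q$ as $f$, and the rescaling $\tilde g'$ of $g'=\Psi_{t'}f'$ has the same expected distortion from $Y$ as $\tilde g$.
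By the triangle inequality,
\[ 4\,\E\int_Q\max_{z+[0,1/2]^2}\dfs(g,g')=\E\int_{[0,2L)^2}\mathbf{d}(T^z\tilde g,T^z\tilde g')<8\varepsilon L^2 . \]
Lemma \ref{lemma: recovery} gives a constant $C$, independent of $\varepsilon$, $L$ and $Y$, with
\begin{equation} \label{eq: decoding}
 \E\sum_{n\in\Sigma}|t_n-t'_n|+\E\int_Q\mathbf{d}(T^zf,T^zf')<C\varepsilon L^2 .
\end{equation}

By the data-processing inequality, the chain rule and the independence of $f$, $u$ and $t$,
\begin{equation} \label{eq: chain rule}
 I(\tilde g;Y)\geq I((f,u,t);Y)\geq I(f;(Y,u))+I(t;(Y,f,u)).
\end{equation}
By (\ref{eq: decoding}), the map $z\mapsto T^zf'$ is admissible in the definition of $R_L(\mu,C\varepsilon)$.
Since $f$ and $f'$ are conditionally independent given $\Theta$,
\[ I(f;(Y,u))+(L+1)^2\geq I(f;\Theta)\geq I(f;f')\geq R_L(\mu,C\varepsilon). \]

Next we treat the last term of (\ref{eq: chain rule}).
Let $A_n$ be the event $n\in\Sigma$, which is independent of $t_n$.
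When $\mathbb{P}(A_n)>0$ put $d_n=\E(|t_n-t'_n|\mid A_n)$.
The facts in \S \ref{subsection: information} give
\[ I(t;(Y,f,u))\geq I(t;\Theta)\geq\sum_nI(t_n;\Theta)\geq\sum_nI\big(t_n;(t'_n,1_{A_n})\big)\geq\sum_n\mathbb{P}(A_n)\log\frac{\tau}{6d_n}. \]
We have $\sum_n\mathbb{P}(A_n)=\varrho L^2$, and $\sum_n\mathbb{P}(A_n)d_n<C\varepsilon L^2$ by (\ref{eq: decoding}).
By Jensen's inequality the last sum is at least $\varrho L^2\log\big(\tau\varrho/(6C\varepsilon)\big)$.

We insert both bounds into (\ref{eq: chain rule}), take the infimum over $Y$, divide by $L^2$ and let $L\to\infty$. The result is
\[ 4R(\nu,\varepsilon)\geq R(\mu,C\varepsilon)+\varrho\log\frac{\tau\varrho}{6C\varepsilon}-1 . \]
Hence $4\,\urdim(\nu)\geq\urdim(\mu)+\varrho$.
Together with (\ref{eq: Ruelle for nu}), this proves Proposition \ref{prop: drop} with $c(\mathcal{A})=M^{-2}$.
The proofs of Theorems \ref{theorem: strict} and \ref{theorem: main} are now complete. \qed

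\begin{thebibliography}{99}

\bibitem{CT} T.~M.~Cover, J.~A.~Thomas,
Elements of information theory, second edition, Wiley, 2006.

\bibitem{Donaldson} S.~K.~Donaldson,
Symplectic submanifolds and almost-complex geometry,
J. Differential Geom. \textbf{44} (1996) 666--705.

\bibitem{Gray} R.~M.~Gray,
Entropy and information theory, second edition, Springer, 2011.

\bibitem{Gromov} M.~Gromov,
Topological invariants of dynamical systems and spaces of holomorphic maps: I,
Math. Phys. Anal. Geom. \textbf{2} (1999) 323--415.

\bibitem{KD} T.~Kawabata, A.~Dembo,
The rate-distortion dimension of sets and measures,
IEEE Trans. Inform. Theory \textbf{40} (1994) 1564--1572.

\bibitem{LT} E.~Lindenstrauss, M.~Tsukamoto,
Double variational principle for mean dimension,
Geom. Funct. Anal. \textbf{29} (2019) 1048--1109.

\bibitem{LWW} C.~Liu, C.~Wang, W.~Wu,
Mean dimension of Brody curves and the geometry of rational curves, arXiv:2612.29364.

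\bibitem{MT} S.~Matsuo, M.~Tsukamoto,
Brody curves and mean dimension,
J. Amer. Math. Soc. \textbf{28} (2015) 159--182.

\bibitem{Tian} G.~Tian,
On a set of polarized K\"ahler metrics on algebraic manifolds,
J. Differential Geom. \textbf{32} (1990) 99--130.

\bibitem{T_packing} M.~Tsukamoto,
A packing problem for holomorphic curves,
Nagoya Math. J. \textbf{194} (2009) 33--68.

\bibitem{T_mdim} M.~Tsukamoto,
Mean dimension of the dynamical system of Brody curves,
Invent. Math. \textbf{211} (2018) 935--968.

\bibitem{T_Rd} M.~Tsukamoto,
Variational principle for mean dimension with potential of $\mathbb{R}^d$-actions: I,
J. Math. Soc. Japan.

\bibitem{T_random} M.~Tsukamoto,
Rate distortion dimension of random Brody curves, arXiv:2403.11442.

\bibitem{VV} A.~Velozo, R.~Velozo,
Rate distortion theory, metric mean dimension and measure theoretic entropy, arXiv:1707.05762.

\bibitem{Yang} R.~Yang,
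Mean dimension and rate-distortion function revisited, arXiv:2510.08051.

\end{thebibliography}

\end{document}
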